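\documentclass{article}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}
\title{Nonexistence of split-step solitons and the lifetime of pulses in long fiber links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf ABSTRACT}
\end{center}

We study the {\it split-step model} (SSM) of a fiber link, in which purely dispersive and purely nonlinear segments follow one another. Simulations have shown very robust pulses in this system, but it has remained unknown whether they are true solitons. We prove that they are not. At every stepsize, and for either sign of the dispersion, the rms width of every nonzero pulse is unbounded, and we bound the number of cells over which it can stay below a given value. We also prove that the Sobolev space $H^1$ contains no soliton and no periodic breather, whether quiescent or moving. No smallness or genericity is assumed. In the opposite direction, for anomalous dispersion and a small stepsize $h$ we construct pulses that keep their shape over $\exp(\kappa/\sqrt h)$ cells, with $\kappa>0$. Their lifetime therefore lies between two exponentials of powers of $1/h$.

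\section{Introduction}

A soliton of the nonlinear Schr\"odinger (NLS) equation rests on a balance of dispersion and nonlinearity at each point of the fiber. Driben and Malomed \cite{DM} asked whether the balance survives when the two effects act in separate segments of finite length. Their simulations of this {\it split-step model} (SSM) produced pulses that persisted over tens of thousands of cells, and stability windows at very large stepsizes. They also noticed a minute loss of energy, and suggested that exact solitons might not exist. The study was extended to random links in Ref.~\cite{DMC}. Goussev {\it et al.} \cite{Goussev} met the same map for matter waves with a kicked nonlinearity. They derived an asymptotic form of its ``stroboscopic solitons'' and posed the existence of exact ones as an open problem. Our objective is to settle this problem and to estimate how long the pulses last.

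The closest rigorous results concern splitting as a numerical method. Bambusi, Faou and Gr\'ebert \cite{BFG} proved orbital stability of even solitons over times polynomial in the inverse step. They work on a finite grid, under a Courant condition that excludes resonances with the step. Without such a condition, the scheme can be unstable on a periodic domain \cite{Lakoba}. For the {\em linear} Schr\"odinger equation with a given potential, Bal \cite{Bal} recently showed that bound states survive splitting for exponentially long times if the potential is analytic in a strip, and that the split-step operator has no eigenfunctions if the potential decays fast enough. In SSM the potential is the unknown intensity. It changes from cell to cell, and neither its analyticity nor its fast decay is known in advance.

Radiative decay is also expected by analogy with dispersion-managed solitons \cite{PY} and Klein--Gordon breathers \cite{SK}. The arguments there are perturbative, and the rigorous nonexistence theorem for small breathers \cite{GGSZ} requires a Stokes constant to be nonzero. Such methods do not reach the large stepsizes of Ref.~\cite{DM}.

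The model is formulated in section 2. In section 3 we prove that no pulse keeps a bounded width, whatever the stepsize and however irregular its evolution. The idea is as follows. The tails of a pulse that does not radiate can be continued far into the complex plane. A dispersive segment turns a field with such tails into an entire function of finite order, and this applies in both directions of propagation. The fields before and after a nonlinear segment are then both of finite order. Their ratio is the exponential of the Kerr phase, so the intensity must be a polynomial, which is impossible for a pulse.

In section 4 we exclude solitons and breathers without assuming that their width is finite. Section 5 gives an exponential lower bound on the lifetime at small stepsizes, on the whole line and with no frequency cutoff. All the results are analytical.

\section{The model}

As in Ref.~\cite{DM}, a cell consists of a nonlinear segment of length $L_N$, where $iu_z+|u|^2u=0$, and a dispersive segment of length $L_D$, where $iu_z-\frac12\beta u_{xx}=0$. Here $x$ is the local time and $\beta=\pm1$. Put $h=L_D$ and $g=-\beta$, multiply the field by $(L_N/L_D)^{1/2}$, and conjugate it if $\beta=1$. The fields $u_n$ and $v_n$ at the two ends of the $n$th nonlinear segment then obey
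\begin{equation}
v_n=e^{igh|u_n|^2}u_n,\qquad u_{n+1}=Uv_n,\qquad U=e^{ih\partial_x^2/2}. \label{map}
\end{equation}
Anomalous dispersion corresponds to $g=1$. The standard input of Ref.~\cite{DM} becomes $\sech x$, and its stepsize is $L=4h$.

A solution of (\ref{map}) in $L^2(\mathbb R)$ will be called an {\it orbit}. It conserves the energy $E=\|u_n\|^2$, where $\|\cdot\|$ is the $L^2$ norm. The rms width $\sigma(u)\in(0,\infty]$ is defined by
\[
\sigma(u)^2=E^{-1}\inf_{y\in\mathbb R}\|(x-y)u\|^2 .
\]
Besides translations, reflection and phase rotations, the map admits the boosts \cite{Goussev}
\begin{equation}
u_n(x)\to e^{i(\omega x-\omega^2nh/2)}u_n(x-\omega nh). \label{boost}
\end{equation}
The scaling $u(x)\to\sqrt h\,u(\sqrt h\,x)$ makes $h=1$, and replaces $E$ and $\sigma$ by $E\sqrt h$ and $\sigma/\sqrt h$. We use $h=1$ in the proofs of sections 3 and 4.

We write $\hat f(k)=\int e^{-ikx}f\,dx$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $t_+=\max(t,0)$. Functions of $k$ act as Fourier multipliers. The space $\Sigma$ has the norm $\|f\|_\Sigma=\|f\|+\|f'\|+\|xf\|$. It is an algebra embedded in $L^1$, and
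\[
|f(x)|\le C\|f\|_\Sigma\langle x\rangle^{-1/2}.
\]
Bounded Lipschitz multipliers act boundedly on $\Sigma$. The positive constants $C$ and $c$ may change from line to line. They are absolute, except in section 4.

\section{Broadening of pulses at an arbitrary stepsize}

{\bf Theorem 1.} {\it Let $h>0$ and $g=\pm1$. If an orbit of energy $E>0$ has $\sigma(u_n)\le W$ for $0\le n\le n_*$, then
\begin{equation}
n_*\le\exp(C\Lambda^{4000}),\qquad
\Lambda=\max\Big\{\frac{W}{\sqrt h},\ E\sqrt h,\ \frac1{E\sqrt h}\Big\}. \label{upper}
\end{equation}
In particular, $\sup_n\sigma(u_n)=\infty$ for every nonzero orbit.}

\medskip
We have made no attempt to optimize the exponent.

\subsection{Integral equations for a pulse of bounded width}

Let $h=1$. Since $U^{-1}xU=x-i\partial_x$, we have
\begin{equation}
-iv_n'=U^{-1}(xu_{n+1})-xv_n . \label{deriv}
\end{equation}
Hence $v_n,u_{n+1}\in\Sigma$ for $0\le n<n_*$. Both kinds of segment conserve the momentum $\Im\int\bar uu'$, so the center of the pulse moves by the same amount in each cell. A boost and a translation fix it at $x=0$. Then $\|xu_n\|=\|xv_n\|\le\Lambda\sqrt E$, and (\ref{deriv}) gives $\|u_{n+1}'\|=\|v_n'\|\le2\Lambda\sqrt E$.

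With a sufficiently large absolute constant $C_0$, set
\begin{equation}
B=C_0\Lambda^{87},\qquad R=B^{40},\qquad T=B^{42},\qquad N=\lceil e^{BT}\rceil . \label{param}
\end{equation}
The constants $C$ and $c$ below do not depend on $C_0$. It suffices to derive a contradiction from $n_*\ge2N+2$. After renumbering the cells, we may assume that
\[
\|u_n\|_\Sigma,\ \|v_n\|_\Sigma\le B\qquad(|n|\le N).
\]

Put $p_n=u_n$, $q_n=\bar v_n$ and $V_n=e^{ig|u_n|^2}-1$. Then
\begin{equation}
p_{n+1}=U(1+V_n)p_n,\qquad q_{n-1}=U(1+V_n)q_n . \label{pq}
\end{equation}
We have $p_nq_n=te^{-igt}$ with $t=|u_n|^2$, and this function of $t$ is invertible near zero. So there are $\epsilon_0>0$ and a function $\mathcal V(\zeta)$, holomorphic near the disc $|\zeta|\le\epsilon_0$, with $\mathcal V(0)=0$ and
\[
V_n=\mathcal V(p_nq_n)\quad\text{wherever } |u_n|^2\le\epsilon_0 .
\]
This holds, in particular, for $x\ge R$.

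On the right of the pulse we trace incoming waves to earlier cells and outgoing waves to later ones. This device is standard in scattering theory and in the study of nonradiating solutions \cite{Enss,Tao}. Let $\mathcal A$ be the multiplier equal to $(1-e^{2Bk})^3$ for $k<0$ and to zero for $k\ge0$, and let $\mathcal D=1-\mathcal A$. For $l\ge1$, the operator $\mathcal AU^l$ is the convolution with the entire function
\[
K_l(z)=\frac1{2\pi}\int_0^{e^{-i\pi/4}\infty}(1-e^{-2Bk})^3e^{-ikz-ilk^2/2}\,dk .
\]
Iterating (\ref{pq}) gives
\begin{equation}
\begin{aligned}
p_n&=\mathcal Dp_n+\sum_{l=1}^{N+n}K_l*(V_{n-l}p_{n-l})+\mathcal AU^{N+n}p_{-N},\\
q_n&=\mathcal Dq_n+\sum_{l=1}^{N-n}K_l*(V_{n+l}q_{n+l})+\mathcal AU^{N-n}q_N .
\end{aligned}\label{duhamel}
\end{equation}

The kernels satisfy
\begin{align}
\sum_{l\ge1}|K_l(z)|&\le CB^3\langle z\rangle^{-2} &&(0\le\arg z\le\pi/8),\label{K1}\\
|K_l(z)|&\le CB^3\min\{l^{-1/2},\ l^{-5/4}\langle(-z)_+\rangle^{3/4}\} &&(z\in\mathbb R).\label{K2}
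\end{align}
Indeed, $|1-e^{-2Bk}|\le\min(2,2B|k|)$ for $\Re k\ge0$. In the sector this gives
\[
|K_l(z)|\le CB^3\int_0^\infty r^3e^{-cr|z|-lr^2/2}\,dr .
\]
Summation over $l$ proves (\ref{K1}). The same integral is at most $Cl^{-2}$, which proves (\ref{K2}) for $z\ge0$. For $z<0$, integrate from $0$ to the stationary point $k_*=|z|/l$, and then along $k_*+e^{-i\pi/4}\mathbb R_+$. On the first part the amplitude is monotone, so van der Corput's lemma applies. On the second part the exponential has modulus $e^{-l|k-k_*|^2/2}$. Thus
\[
|K_l(z)|\le CB^3\big[l^{-1/2}\min(1,|z|/l)^3+l^{-2}\big],
\]
and (\ref{K2}) follows.

\subsection{Analytic continuation of the tails}

For $0\le b\le B$, the multiplier $\mathcal D(k)e^{-bk}$ is bounded by $3$ and has Lipschitz constant at most $CB$. Therefore $\mathcal Dp_n$ and $\mathcal Dq_n$ extend continuously to $0\le\Im x\le B$, are holomorphic inside, and have $\Sigma$ norm at most $CB^2$ on each horizontal line. Introduce the convex set
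\[
\Omega=\{x:\ \Re x\ge R,\quad 0\le\Im x\le\min(B,(\Re x-R)/3)\}
\]
and put $\mu_n(y)=|\mathcal Dp_n(y)|+|\mathcal Dq_n(y)|+2/\Re y$. On any horizontal ray in $\Omega$, with $t=\Re y\ge s$,
\begin{equation}
\mu_n\le\frac{CB^2}{t^{1/2}},\qquad
\int_s^\infty t^{3/4}\mu_n^2\,dt\le\frac{CB^4}{s^{1/4}},\qquad
\int_s^\infty t^{3/4}\mu_n^3\,dt\le\frac{CB^6}{s^{5/4}}. \label{mu}
\end{equation}
On the real axis the same bounds hold for $|p_n|=|q_n|$.

We now solve (\ref{duhamel}) in $\Omega$, omitting the last terms. Consider families $(P_n,Q_n)_{|n|\le N}$ that are continuous on $\Omega$, holomorphic inside, and satisfy
\[
|P_n-\mathcal Dp_n|,\ |Q_n-\mathcal Dq_n|\le1/\Re x .
\]
They form a complete metric space for the supremum distance with weight $\Re x$. For such a family $|P_nQ_n|\le CB^4/R\le\epsilon_0$, so we may define
\[
(F_n,G_n)=\mathcal V(P_nQ_n)\,(P_n,Q_n)\ \text{ on }\Omega,\qquad
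(F_n,G_n)=V_n\,(p_n,q_n)\ \text{ on }(-\infty,R).
\]
For $x\in\Omega$, let $\Gamma_x$ run along the real axis from $-\infty$ to $R$, then straight to $x$, and then horizontally to $+\infty$. The equations to be solved are
\begin{equation}
\begin{aligned}
P_n(x)&=\mathcal Dp_n(x)+\sum_{l=1}^{N+n}\int_{\Gamma_x}K_l(x-y)F_{n-l}(y)\,dy,\\
Q_n(x)&=\mathcal Dq_n(x)+\sum_{l=1}^{N-n}\int_{\Gamma_x}K_l(x-y)G_{n+l}(y)\,dy .
\end{aligned}\label{fixed}
\end{equation}

Let $s=\Re x$. On the first two parts of $\Gamma_x$ we have $0\le\arg(x-y)\le\pi/8$ and $|F_n|,|G_n|\le CB^6\langle\Re y\rangle^{-3/2}$. By (\ref{K1}), these parts contribute at most $CB^9s^{-3/2}$. On the third part $|F_n|,|G_n|\le C\mu_n^3$, and we use (\ref{K2}) and (\ref{mu}). Each sum in (\ref{fixed}) is thus bounded by
\begin{equation}
CB^9s^{-5/4}\le C/(Bs). \label{small}
\end{equation}
The sums are continuous on $\Omega$ and holomorphic inside, as is seen by writing $y=R+t(x-R)$ on the second part and $y=x+t$ on the third.

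If two families are at distance $\lambda$, their $F_n$ and $G_n$ differ by at most $C\lambda\mu_n^2/\Re y$ on $\Omega$. The same estimates bound the difference of the sums by $C\lambda/(Bs)$. The contraction principle therefore gives a solution of (\ref{fixed}).

To compare this solution with the actual field, let
\[
\epsilon_n=\sup_{x\ge R}\,(|P_n-p_n|+|Q_n-q_n|).
\]
For real $x$, the path $\Gamma_x$ is the real axis. By (\ref{K2}), $|K_l(x-y)|\le CB^3l^{-5/4}y^{3/4}$ for $x,y\ge R$, and $\|\mathcal AU^lf\|_\infty\le CB^3(1+l)^{-1/2}\|f\|_\Sigma$. The latter bound also holds at $l=0$, because $\|\hat f\|_{L^1}\le C\|f\|_\Sigma$. Subtracting (\ref{duhamel}) from (\ref{fixed}) and using (\ref{mu}), we get
\[
\epsilon_n\le CB^4(1+N-|n|)^{-1/2}+CB^{-3}\sum_{|m|\le N,\ m\ne n}|n-m|^{-5/4}\epsilon_m .
\]
Multiply by the weight $(1+N-|n|)^{1/8}$ and maximize over $n$. The weight changes by a factor of at most $(1+|n-m|)^{1/8}$ between $m$ and $n$, so the sum is absorbed by the left side. Hence
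\begin{equation}
\epsilon_{\pm1}\le CB^4N^{-1/8}. \label{close}
\end{equation}

\subsection{Passage through a dispersive segment}

Define $f=v_{-1}$ on $(-R,R)$ and $f=P_{-1}+F_{-1}$ on $\Omega$. Define $f$ on $-\Omega$ by applying the same construction to the reflected orbit $u_n(-x)$. Then $|f|\le CB$, and $f\in L^1(\mathbb R)$ by (\ref{small}). Using (\ref{close}) for $|x|\le N^{1/8}$ and (\ref{mu}) for larger $|x|$, we find
\[
\|f-v_{-1}\|\le CB^4N^{-1/16}\le\varepsilon,\qquad \varepsilon=e^{-BT/20}.
\]

Let $\mathsf u=Uf$, that is,
\[
\mathsf u(x)=(2\pi i)^{-1/2}\int e^{i(x-y)^2/2}f(y)\,dy .
\]
The exponential has modulus $e^{-\Re(y-x)\Im(y-x)}$. For real $x$, move the two tails of the contour to the upper boundary of $\Omega$ and to the lower boundary of $-\Omega$. This is legitimate, since vertical segments at $\Re y=\pm t$ contribute $O(1/t)$ as $t\to\infty$.

The new integral is holomorphic for $|\Im x|<B$. If $|x|\le B/2$, the exponential is at most $e^{CRB}$ for $|\Re y|\le R+3B$, and at most $e^{-B|\Re(y-x)|/2}$ on the rest of the contour. Thus $|\mathsf u(x)|\le e^T$.

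The same argument applies to $\bar v_0=U(1+V_1)q_1$, with $Q_1+G_1$ in place of $P_{-1}+F_{-1}$. To its result we apply the conjugation $f^*(x)=\overline{f(\bar x)}$. We have obtained functions $\mathsf u$ and $\mathsf v$, holomorphic for $|\Im x|<B$, such that
\begin{equation}
\|\mathsf u-u_0\|,\ \|\mathsf v-v_0\|\le\varepsilon,\qquad
|\mathsf u|,\ |\mathsf v|\le e^T\quad(|x|\le B/2). \label{entire}
\end{equation}

\subsection{Passage through a nonlinear segment}

It remains to show that (\ref{entire}) is incompatible with $v_0=e^{ig|u_0|^2}u_0$. Put $\rho=\mathsf u\mathsf u^*$, which equals $|\mathsf u|^2$ on the real axis. By Chebyshev's inequality, at least $3E/4$ of the energy of $u_0$ lies in $|x|\le2\Lambda$. Therefore
\begin{equation}
\int_{-2\Lambda}^{2\Lambda}\rho\,dx\ge E/2,\qquad \int_{\mathbb R}\rho\,dx\le2E, \label{mass}
\end{equation}
and the same holds for $|\mathsf v|^2$.

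Let $Z=\mathsf v-e^{ig\rho}\mathsf u$ and
\[
\Delta=\mathsf v'\mathsf u-\mathsf v\mathsf u'-ig\rho'\mathsf u\mathsf v
=Z'\mathsf u-Z\mathsf u'-ig\rho'\mathsf uZ .
\]
On the real segment $[-B/4,B/4]$, (\ref{entire}) and Cauchy's estimates give $\|Z\|_{L^2}\le e^{CT}\varepsilon$ and $\|Z\|_{H^2}\le e^{CT}$. The inequality $\|Z\|_{C^1}\le C\|Z\|_{L^2}^{1/4}\|Z\|_{H^2}^{3/4}$ then yields $|\Delta|\le e^{CT}\varepsilon^{1/4}$ on this segment. The first expression for $\Delta$ shows that $|\Delta|\le e^{CT}$ in the disc $|x|\le B/4$. By the two-constants theorem in its upper and lower halves,
\begin{equation}
|\Delta(x)|\le e^{CT}\varepsilon^{c}\le e^{-cBT}\qquad(|x|\le B/8). \label{Delta}
\end{equation}

To divide by $\mathsf u\mathsf v$ we use Landau's classical argument \cite{Titchmarsh}. By (\ref{mass}), $|\mathsf u(x_0)|\ge e^{-T}$ at some point with $|x_0|\le B/16$. By Jensen's formula, $\mathsf u$ has at most $CT$ zeros $a_j$ in $|x|\le B/4$. Write
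\[
\mathsf u(x)=e^{\chi(x)}\prod_j\frac{x-a_j}{B}\qquad(|x|<B/4).
\]
The maximum principle in $|x|\le B/2$, applied to $\mathsf u$ divided by the product, gives $\Re\chi\le CT$. Also $\Re\chi(x_0)\ge-T$. Harnack's inequality now gives $|\Re\chi|+B|\chi'|\le CT$ for $|x|\le B/8$. The same applies to $\mathsf v$.

Choose a circle $|x|=r\in[B/16,B/8]$ at distance at least $cB/T$ from the zeros of both functions. On it,
\[
|\mathsf u\mathsf v|\ge e^{-CT\log T},\qquad |\mathsf u'/\mathsf u|+|\mathsf v'/\mathsf v|\le CT^2/B=CB^{83}.
\]
Since $\log T=42\log B$, (\ref{Delta}) gives $|\Delta/(\mathsf u\mathsf v)|\le1$ there. Hence $|\rho'|\le CB^{83}$ on the circle, and so also inside it. By Cauchy's estimate, $|\rho^{(85)}|\le C/B$ for $|x|\le B/32$.

Let $\Pi$ be the Taylor polynomial of $\rho$ at zero of degree $84$. By equivalence of norms on such polynomials, there is an absolute constant $C_1\ge1$ with
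\[
\max_{[-X,X]}|\Pi|\le C_1X^{-1}\int_{-X}^X|\Pi|\,dx\qquad(X>0).
\]
Take $X=64C_1\Lambda$. Then $\int_{-X}^X|\rho-\Pi|\,dx\le C\Lambda^{86}/B\le E/8$, and (\ref{mass}) gives
\[
\frac{3E}8\le\int_{-2\Lambda}^{2\Lambda}|\Pi|\,dx\le\frac1{16}\int_{-X}^X|\Pi|\,dx\le\frac{17E}{128}.
\]
This contradiction proves Theorem 1. \hfill$\square$

\section{Quiescent and moving solitons, and breathers}

Theorem 1 leaves room for solitons with slowly decaying tails. They are excluded as well.

\medskip\noindent
{\bf Theorem 2.} {\it Let $h>0$, $g=\pm1$ and $u_0\in H^1(\mathbb R)$. If $u_d(x)=e^{i\theta}u_0(x-s)$ for some integer $d\ge1$ and some real $\theta$ and $s$, then $u_0=0$.}

\medskip
The case $d=1$ answers the question of Refs.~\cite{DM,Goussev} in $H^1$. For the proof take $h=1$, and remove $s$ by a boost (\ref{boost}), which only changes $\theta$. The map preserves $H^1$, and $u_{n+d}=e^{i\theta}u_n$. In this section constants may depend on the orbit, and sums and maxima over $n$ are taken over one period.

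\subsection{Normal dispersion}

Let $\alpha(x)=X\tanh(x/X)$ and $J(f)=\Im\int\alpha\bar ff'$. A nonlinear segment changes $J$ by $-\frac g2\int\alpha'|u_n|^4$. In a dispersive segment, $J$ changes at the rate $\int(\alpha'|u_x|^2-\frac14\alpha'''|u|^2)$. The total change over a period is zero. Letting $X\to\infty$, we obtain
\[
\sum_n\|v_n'\|^2=\frac g2\sum_n\int|u_n|^4dx .
\]
For $g=-1$ this forces $u_0=0$.

\subsection{A local estimate in the presence of resonances}

For $g=1$ we shall prove that the orbit decays exponentially. Infinitely many frequencies are in resonance with the link, and the following estimate treats them together. Let $I_m=[m,m+1]$.

\medskip\noindent
{\bf Lemma.} {\it Let $\mu$ be meromorphic near the strip $|\Im k|\le a$. Assume that its poles $k_\nu$ in the strip are real and simple, with residues $r_\nu$ satisfying $\sup_m\sum_{k_\nu\in I_m}|r_\nu|<\infty$. Assume that $\mu$ is bounded on each line $\Im k=b$ with $0<|b|\le a$, and uniformly bounded on vertical cross-sections of the strip tending to $\pm\infty$. If $F,G\in L^2$, $\hat F=\mu\hat G$ almost everywhere, and $\sum_l\|G\|_{L^2(I_l)}<\infty$, then}
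\[
\|F\|_{L^2(I_m)}\le C\sum_l e^{-a(m-l)_+}\|G\|_{L^2(I_l)} .
\]

\noindent{\it Proof.} For $\chi\in C_c^\infty(-1,0)$ put
\[
\Gamma(x)=\frac1{2\pi}\int_{\Im k=a}\mu(k)\hat\chi(k)e^{ikx}dk .
\]
This function is bounded for $x\ge0$. Moving the contour to $\Im k=-a$ shows that it is bounded for $x\le0$ too.

Let $G_l$ be the restriction of $G$ to $I_l$. Plancherel's theorem on the upper line gives $|\Gamma*G_l(x)|\le Ce^{-a(x-l)}\|\chi\|\|G_l\|$. For $x\le l$ we use the lower line, which contributes at most $C\|\chi\|\|G_l\|$. The residues contribute at most
\[
\sum_\nu|r_\nu\hat\chi(k_\nu)\hat G_l(k_\nu)|\le C\|\chi\|\|G_l\| .
\]
Here we used $\sum_m\sup_{I_m}|\hat f|^2\le C\|f\|^2$, which follows from Sobolev's inequality when $f$ is supported in a unit interval. Hence
\begin{equation}
|\Gamma*G(x)|\le C\|\chi\|\sum_le^{-a(x-l)_+}\|G_l\| . \label{GammaG}
\end{equation}

Lowering the contour toward the real axis shows that $\hat\Gamma=\mu\hat\chi$ away from the poles. So $\chi*F-\Gamma*G$ is a bounded function, tending to zero at $+\infty$, whose Fourier transform is supported on the discrete set $\{k_\nu\}$. A smooth frequency cutoff around one $k_\nu$ turns it into a multiple of $e^{ik_\nu x}$ that still tends to zero, and therefore vanishes. Thus $\chi*F=\Gamma*G$. Take $x=m$ in (\ref{GammaG}) and maximize over $\|\chi\|=1$. \hfill$\square$

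\subsection{Anomalous dispersion}

Let $Y_n=v_n-u_n$, so that $|Y_n|\le|u_n|^3$ and $|Y_n'|\le3|u_n|^2|u_n'|$. With $\omega_j=(\theta+2\pi j)/d$ for $0\le j<d$, expand
\[
u_n=\sum_je^{in\omega_j}f_j,\qquad Y_n=\sum_je^{in\omega_j}F_j .
\]
The map (\ref{map}) becomes
\[
D_j(k)\hat f_j=\hat F_j,\qquad D_j(k)=e^{i\omega_j+ik^2/2}-1 .
\]
If $D_j(0)\ne0$, write $1/D_j=c_j+\mu_j(k)$ with $\mu_j(0)=0$. At most one index has $D_j(0)=0$. For that index write $1/D_j=-2ik^{-2}+c_j+\mu_j(k)$, again with $\mu_j(0)=0$, and define $\hat\varphi=-2ik^{-2}D_j\hat f_j$. Then
\begin{equation}
\varphi\in H^2,\qquad \varphi''=\frac{2i}d\sum_nY_n . \label{zero}
\end{equation}
If there is no such index, put $\varphi=0$. In both cases
\[
u_n=\varphi+e_n,\qquad \hat e_n=\sum_je^{in\omega_j}(c_j+\mu_j)\hat F_j .
\]

The Lemma applies to $\mu_j$ and to $\mu_j/(ik)$. Indeed, the zeros of $D_j$ are real or purely imaginary, and we choose $a\le1$ smaller than the moduli of the nonzero imaginary ones. The residue of $1/D_j$ at a real zero $k_\nu\ne0$ is $1/(ik_\nu)$, and $I_m$ contains $O(\langle m\rangle)$ zeros. On a line $\Im k=b\ne0$ we have $|D_j+1|=e^{-b\Re k}$, so $1/D_j$ is bounded there. Finally, $|D_j|\ge1$ on the cross-sections through the real points where $D_j=-2$.

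Define
\[
A_l=\max_n\sup_{I_l}|u_n|,\qquad b_l=A_l^2+\max_n\|u_n'\|_{L^2(I_l)},\qquad
\beta_m=\sup_le^{-a(m-l)_+/2}\,b_l .
\]
Then $\sum A_l^2<\infty$, and $\beta_m$ is bounded and nonincreasing. Also $\|F_j\|_{L^2(I_l)}\le A_lb_l$ and $\|F_j'\|_{L^2(I_l)}\le3A_l^2b_l$. The function with transform $\mu_j\hat F_j$ lies in $H^1$, since $f_j$, $F_j$ and $\varphi$ do. Applying the Lemma to it and to its derivative, both times with $G=F_j'$, we get
\begin{equation}
\|e_n\|_{H^1(I_m)}\le C\beta_m\Big(A_m+\sum_le^{-a(m-l)_+/2}A_l^2\Big)=o(\beta_m)
\qquad(m\to+\infty). \label{e}
\end{equation}

Next we estimate $\varphi$, if it is present. For large $m$ and $x\ge m$ we have $|e_n|\le\beta_m$ and $|u_n|^2\le\min(1,\beta_m)$. Since $Y_n=i|u_n|^2u_n+O(|u_n|^5)$, Eq.~(\ref{zero}) gives
\[
\big|\varphi''+2|\varphi|^2\varphi\big|\le C\beta_m\varrho,\qquad
\varrho=|\varphi|^2+\max_n|u_n|^2\in L^1 .
\]
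The function $\mathcal E=|\varphi'|^2+|\varphi|^4$ tends to zero at infinity and obeys $|\mathcal E'|\le C\beta_m\varrho\,\mathcal E^{1/2}$ for $x\ge m$. Hence
\[
\sup_{x\ge m}\mathcal E^{1/2}\le C\beta_m\int_m^\infty\varrho\,dx=o(\beta_m).
\]

Together with (\ref{e}), this shows that $b_m=o(\beta_m)$. Choose $m_0$ so that $b_l\le\beta_l/2$ for $l\ge m_0$. For such $l$, subadditivity of $t_+$ gives $e^{-a(m-l)_+/2}b_l\le\beta_m/2$. These terms may therefore be dropped from the supremum defining $\beta_m$, and so $\beta_m\le Ce^{-am/2}$ for $m\ge m_0$.

By reflection, the orbit also decays exponentially at $-\infty$. Its width is thus finite and periodic in $n$, which contradicts Theorem 1 unless $u_0=0$. This proves Theorem 2. \hfill$\square$

\section{Long-lived pulses at a small stepsize}

We now restore $h$ and show that an exponential in (\ref{upper}) cannot be avoided. Write $S(x)=\sech x$.

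\medskip\noindent
{\bf Theorem 3.} {\it Let $g=1$. There are $\kappa,h_0>0$ such that for each $0<h<h_0$ there is a pulse $\phi$, with $\|\phi-S\|_\Sigma\le Ch$, having the following property. If $\delta=e^{-\kappa/\sqrt h}$ and $\|u_0-\phi\|_\Sigma\le\delta^{40}$, then}
\[
\|u_n-e^{inh/2}\phi\|_\Sigma\le\delta^{20}\qquad(0\le n\le1/\delta).
\]

Since $\|S\|^2=2$ and $\sigma(S)=\pi/\sqrt{12}<1$, Theorem 1 applies to these orbits with $W=1$ and $\Lambda=h^{-1/2}$. For small $h$, their width therefore first exceeds $1$ at a cell $n_1$ with
\begin{equation}
\exp(\kappa h^{-1/2})\le n_1\le\exp(Ch^{-2000}). \label{both}
\end{equation}

\subsection{The shape of the pulse}

Let $\xi=h(1+k^2)/2$ and $\tilde\xi=\min(\xi,1)$. The fields $e^{-inh/2}u_n$ evolve by the map $\Psi(u)=e^{-i\xi}(e^{ih|u|^2}u)$. Let $\tilde\Psi$ be the same map with $\tilde\xi$ in place of $\xi$. Bounded dispersion symbols are a known way to remove numerical resonances \cite{DF}. Here $\tilde\Psi$ serves only for comparison with the true map.

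We seek a fixed point of $\tilde\Psi$ in the form $\phi=e^{-ihq^2/2}q$, with $q$ real and even. The nonlinear segment sends $\phi$ to $\bar\phi$, so the condition is that $e^{-i\tilde\xi/2}\bar\phi$ be real. This reads
\begin{equation}
q\cos\frac{hq^2}2=G_h\Big[\frac2h\,q\sin\frac{hq^2}2\Big],\qquad G_h=\frac h2\cot\frac{\tilde\xi}2 . \label{profile}
\end{equation}
We work in the Banach algebra $\mathcal X\subset\Sigma$ of functions with Lipschitz Fourier transform and finite norm
\[
\|f\|_{\mathcal X}=\operatorname*{ess\,sup}_k\ \langle k\rangle^2e^{|k|}\big(|\hat f|+|\partial_k\hat f|\big).
\]

Put $G_0=2/(1+k^2)$. Both $G_h-G_0$ and its derivative are $O(h)$, uniformly in $k$. Thus (\ref{profile}) is an $O(h)$ perturbation, in $C^1$ on bounded subsets of $\mathcal X$, of the equation $q=G_0q^3$. The latter is solved by $S\in\mathcal X$. Its linearization $1-3G_0S^2$ is a compact perturbation of the identity, by the Arzel\`a--Ascoli theorem in $k$. It is injective on even functions, because the decaying solutions of $f''-f+6S^2f=0$ are multiples of $S'$. The implicit function theorem gives a solution $q$, and $\phi=S+O(h)$ in $\mathcal X$.

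The difference $\Psi(\phi)-\phi=(e^{-i\xi}-e^{-i\tilde\xi})\bar\phi$ contains only frequencies $|k|\ge h^{-1/2}$. Therefore
\begin{equation}
\|\Psi(\phi)-\phi\|_\Sigma\le Ce^{-1/\sqrt h}. \label{defect}
\end{equation}

\subsection{Small perturbations without resonances}

The real linearizations of the two maps at $\phi$ are
\[
\mathcal M=e^{-i\xi}(1+h\mathcal B),\qquad \tilde{\mathcal M}=e^{-i\tilde\xi}(1+h\mathcal B),\qquad
\mathcal Bw=b_1w+b_2\bar w,
\]
where $b_1=2iS^2+O(h)$ and $b_2=iS^2+O(h)$ in $\mathcal X$. Let $(f,w)=\Re\int\bar fw$. At each $x$, the map $1+h\mathcal B$ is a shear followed by a rotation. Hence $\tilde{\mathcal M}$ preserves the symplectic form $(f,iw)$. By the phase and translation symmetries, it fixes every element of $\mathcal N=\operatorname{span}_{\mathbb R}(i\phi,\phi')$. It follows that
\[
(w,\phi)\qquad\text{and}\qquad H(w)=h^{-1}(w,i\tilde{\mathcal M}w)
\]
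are conserved by $\tilde{\mathcal M}$, and are unchanged when an element of $\mathcal N$ is added to $w$.

Put $\|w\|_h^2=h^{-1}(w,\sin\tilde\xi\,w)$ and $I(w)=\int S^2[3(\Re w)^2+(\Im w)^2]\,dx$. We have $\|w\|\le C\|w\|_h$ and $\|(e^{i\tilde\xi}-1)w\|\le C\sqrt h\,\|w\|_h$. Consequently,
\[
H(w)=\|w\|_h^2-I(w)+O(\sqrt h)\|w\|_h^2 .
\]
Weinstein's coercivity theorem for the NLS soliton \cite{Weinstein} states that
\[
H_0(w):=\tfrac12(\|w\|^2+\|w'\|^2)-I(w)\ge c\|w\|_{H^1}^2-C\big[(w,S)^2+(w,iS)^2+(w,S')^2\big].
\]
Split $w=w_<+w_>$ at $|k|=h^{-1/4}$. Below this frequency $\sin\tilde\xi=\xi(1+O(h))$, while $\|w_>\|\le Ch^{1/4}\|w\|_h$. Thus
\[
H(w)=H_0(w_<)+\|w_>\|_h^2+O(h^{1/4})\|w\|_h^2 .
\]
For small $h$ and $w\perp\mathcal N$, we conclude that $\|w\|^2\le C[|H(w)|+(w,\phi)^2]$.

Since $|H(w)|\le Ch^{-1}\|w\|^2$, the component of $\tilde{\mathcal M}^nw$ orthogonal to $\mathcal N$ stays below $Ch^{-1/2}\|w\|$ for every $w$. The increment $(\tilde{\mathcal M}-1)\tilde{\mathcal M}^nw$ depends only on this component. Hence $\|\tilde{\mathcal M}^n\|\le Ch^{-1/2}(1+n)$ on $L^2$. Complexifying, that is, treating $w$ and $\bar w$ as independent components, and summing the Neumann series, we get
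\begin{equation}
\|(z-\tilde{\mathcal M})^{-1}\|\le Ch^{-1/2}\delta^{-2}\qquad(|z|\ge1+\delta). \label{res}
\end{equation}

\subsection{The effect of the resonances}

Let $|z|\ge1+\delta$ and $(z-\mathcal M)w=f$. Put
\[
r(k)=\max_\pm|z-e^{\pm i\xi(k)}|^{-1}\le1/\delta,\qquad Y=e^{-|k|}*|\hat w| .
\]
Since $b_1$ and $b_2$ are bounded in $\mathcal X$,
\begin{equation}
|\hat w|\le r\,(|\hat f|+ChY). \label{wY}
\end{equation}
Define $0<k_0<k_1$ by $\xi(k_0)=1/2$ and $\xi(k_1)=1$. Then $k_0\ge c/\sqrt h$ and $k_1-k_0\ge0.4/\sqrt h$.

The integral of $|z-e^{i\xi}|^{-1}$ over one period of $\xi$ is at most $C\log(1/\delta)$. Changing the variable from $k$ to $\xi$, we find for $t\ge k_0$
\[
h\int_t^{t+1}r\,dk\le C(t^{-1}+h)\log(1/\delta)\le C\kappa ,
\]
and likewise at negative frequencies. Both $Y$ and $e^{-|k|}$ vary by a factor of at most $e$ on a unit interval. Using (\ref{wY}) for $|k|>k_0$, we therefore obtain
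\[
Y\le e^{-|k|}*\big(1_{|k|\le k_0}|\hat w|+\delta^{-1}|\hat f|+C\kappa Y\big).
\]
Multiply by the weight $m(k)=e^{-(k_1-|k|)_+/2}$, which satisfies $m(k)\le e^{|k-k'|/2}m(k')$, and apply Young's inequality. Fix $\kappa\le1/40$ so small that the last term is absorbed. Then
\[
\|mY\|\le Ce^{-1/(5\sqrt h)}\|w\|+C\delta^{-1}\|f\| .
\]

The transform of $(\mathcal M-\tilde{\mathcal M})w$ is supported in $|k|\ge k_1$, where $m=1$. By (\ref{wY}), it is bounded there by $C\delta^{-1}(|\hat f|+Y)$. Applying (\ref{res}) to $(z-\tilde{\mathcal M})w=f+(\mathcal M-\tilde{\mathcal M})w$ gives
\[
\|w\|\le Ch^{-1/2}\delta^{-4}\|f\|+Ch^{-1/2}\delta^{-3}e^{-1/(5\sqrt h)}\|w\| .
\]
For small $h$ this yields $\|w\|\le\delta^{-5}\|f\|$. The bound is uniform on the connected set $|z|\ge1+\delta$, and the resolvent exists for large $|z|$, so it exists on the whole set. Cauchy's formula on $|z|=1+\delta$ gives $\|\mathcal M^n\|\le C\delta^{-5}$ on $L^2$ for $n\le1/\delta$.

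Uniformly in $h$, the commutator $[\partial_x,\mathcal M]$ is bounded on $L^2$, and $[x,\mathcal M]$ is bounded from $H^1$ to $L^2$. A commutator with $\mathcal M^n$ is a sum of $n$ terms, each containing one commutator with $\mathcal M$ and two powers of $\mathcal M$. For $n\le1/\delta$, the norm of $\mathcal M^n$ is therefore at most $C\delta^{-11}$ on $H^1$, and at most $C\delta^{-17}$ on $\Sigma$.

Finally, let $w_n=e^{-inh/2}u_n-\phi$. By (\ref{defect}), as long as $\|w_n\|_\Sigma\le\delta^{20}$ we have
\[
\|w_{n+1}-\mathcal Mw_n\|_\Sigma\le Ce^{-1/\sqrt h}+C\|w_n\|_\Sigma^2\le C\delta^{40}.
\]
If this holds at all steps before some $n\le1/\delta$, then $\|w_n\|_\Sigma\le C\delta^{-17}(1+n)\delta^{40}\le C\delta^{22}\le\delta^{20}$. Induction proves Theorem 3. \hfill$\square$

\section{Conclusion}

We have proved that the split-step model has no solitons or periodic breathers in $H^1$ at any stepsize. This includes the stability windows of Ref.~\cite{DM}. More generally, no pulse keeps a bounded rms width, so quasi-periodic and chaotic states of bounded width are excluded too. At small stepsizes, suitably prepared pulses nevertheless persist over exponentially many cells, and their lifetime obeys the two-sided estimate (\ref{both}).

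Several questions remain open. The powers of $h$ on the two sides of (\ref{both}) are far apart. Theorem 3 requires an input exponentially close to $\phi$, so it does not cover the uncorrected input $\sech x$. Theorem 2 does not treat fields that lie in $L^2$ but not in $H^1$. Lastly, the rms width is sensitive to weak radiation far from the pulse, and we have not proved that the core eventually loses all of its energy.

\end{document}
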